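# A short proof of Goudout's simultaneous concentration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudout extended Halász's concentration inequality to several additive functions evaluated at polynomials in a short interval. We give a short proof whose only analytic number theory inputs are the textbook upper bound sieve and Mertens' bounds. It uses no mean value theorem for multiplicative functions and no prime ideal theorem. It also gives a sharper bound under a weaker hypothesis. Finally, we show that the hypothesis on large primes cannot be deleted.

## 1. Introduction

Throughout, $p$ and $q$ are primes, $\log_k$ is the $k$-fold iterated logarithm, and $P^-(n)$ is the least prime factor of $n$, with $P^-(1)=\infty$. Additive functions are real-valued and are extended to $\mathbb Z$ by $f(-n)=f(n)$ and $f(0)=0$.

Let $Q_1,\dots,Q_r\in\mathbb Z[X]$ be irreducible, pairwise coprime polynomials, each without a fixed divisor. Let $Q=Q_1\cdots Q_r$ have degree $g$, leading coefficient $\beta$ and discriminant $D$. Let $\|Q\|$ be the largest absolute value of its coefficients. Write $\rho_j(m)$ and $\rho_0(m)$ for the numbers of roots of $Q_j$ and $Q$ modulo $m$. For additive functions $f_1,\dots,f_r$ and $k\in\mathbb R^r$, put

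$$N(k)=\#\{x<n\le x+y:\ f_j(Q_j(n))=k_j\ \ (1\le j\le r)\},$$

$$E_j=1+\sum_{\substack{p\le x\\ f_j(p)\ne0}}\frac{\rho_j(p)}p,\qquad H=\prod_{p\mid\beta D}\Big(1-\frac{\rho_0(p)}p\Big)^{-1}.$$

In the notation of [4], $E_j=E_{f_j}(x;\rho_j)$ and $H=\beta D/\varphi_0(\beta D)$.

### Previous results

Halász [5] proved that an additive function $f$ takes any given value on at most $O\big(x(1+\sum_{p\le x,\,f(p)\neq0}1/p)^{-1/2}\big)$ integers $n\le x$. For the number of prime factors $\omega$, joint bounds were proved by Goudout [3] for linear polynomials and by Tenenbaum [12] for general ones. For general additive functions, Goudout proved the following.

**Theorem A** ([4, Théorème 1]). *Fix integers $r,g,\mathfrak V\ge1$ and reals $\varepsilon,\delta,\lambda\in(0,1)$. There are constants $K,c_0>0$ with the following property. Let $x\ge c_0\|Q\|^\delta$, $x^\varepsilon<y\le x$ and $z=\exp((\log x)^{1-\lambda})$. Suppose that for all $t\ge z$,*

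$$\#\{f_j(n):\ n\le t^u,\ P^-(n)>t\}\le\mathfrak V^u\qquad(u\ge1,\ 1\le j\le r).\tag{$*$}$$

*Then*

$$\sup_kN(k)\ll H^K e^{3M+M'/z}\frac{y}{\sqrt{E_1\cdots E_r}}.$$

*The implied constant, $K$ and $c_0$ depend only on the fixed parameters.*

Here $M,M'\ge1$ depend on the polynomials. They bound error terms in the prime ideal theorem estimates for $\sum_{p\le t}\rho_j(p)/p$ and $\sum_{p\le t}\rho_j(p)$.

I know of no proof of Theorem A other than that in [4]. Mangerel's recent concentration bound [8] concerns a different quantity, the logarithmic frequency with which $f(n+d)-f(n)$ lies in a given interval.

### The result

Put

$$B_j(t)=\sum_{\substack{p<t,\ p\nmid\beta D\\ f_j(p)\ne0}}\frac{\rho_j(p)}p,\qquad G(t)=\prod_{j=1}^r\sqrt{1+B_j(t)}.$$

**Theorem 1.** *In the setting of Theorem A, assume $(*)$ only for $t\ge x^{1/\log_3x}$. Then*

$$\sup_kN(k)\ll\frac y{G(x)}\ll(1+\log H)^{r/2}\frac y{\sqrt{E_1\cdots E_r}}.\tag{1}$$

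*The implied constants and $c_0$ depend only on $r,g,\mathfrak V,\varepsilon,\delta$.*

We have $1+\log H\le H$, and $z\le x^{1/\log_3x}$ once $x$ is large in terms of $\lambda$. So Theorem 1 gives Theorem A in its full uniformity, with $K=r/2$ and without the factor $e^{3M+M'/z}$.

The second inequality in (1) is immediate. Since $\sum_{p\mid\beta D}\rho_j(p)/p\le\log H$, we have

$$E_j\le2+B_j(x)+\log H\le2(1+\log H)(1+B_j(x)).$$

The first inequality is proved in Sections 2–4. Section 5 is independent of them. It shows that $(*)$, which [4] suggests may be an artefact of the method, cannot be deleted.

### What is simpler

As in [4] and [12], we follow Erdős [1] in cutting the factorization of $Q(n)$ where the product of its small prime factors becomes large. We then use a sieve and Rankin's trick, as in Shiu [9].

The main work in [4] is a weighted Halász theorem for friable integers (Lemme 4 there). It requires Tenenbaum's effective mean value theorem [11], a reduction to integer-valued functions, and an analysis of the twists $p^{i\tau}$ in three ranges of $\tau$. Its hypotheses are verified with the prime ideal theorem, and it is applied through partial summation.

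We need none of this. We leave the sieve density unevaluated and read it as an exact probability in the independent model of Kubilius [7]. Rankin's weight preserves independence, so the Fourier transform to be estimated is a finite Euler product. This also removes the separate error term for large prime powers and the summation over integers composed of primes dividing $\beta D$.

### Tools

We use the bounds $\sum_{p\le t}(\log p)/p\ll\log t$ and $\sum_{p\le t}1/p\ll\log_2t$ for $t\ge3$, and the following standard result [6, Theorem 2.2].

**Upper bound sieve.** *Take an interval of length $L\ge2$ and a set $\mathcal P$ of primes less than $L$. For each $p\in\mathcal P$, remove $\kappa(p)\le g$ residue classes modulo $p$. The number of integers remaining in the interval is*

$$\ll_g L\prod_{p\in\mathcal P}\Big(1-\frac{\kappa(p)}p\Big).$$

If some $\kappa(p)=p$, both sides vanish, so fixed divisors of the product $Q$ cause no difficulty.

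## 2. The independent model

Define the following functions of $n$:

$$v_p=\operatorname{ord}_pQ(n),\qquad X_p=\Big(f_j\big(p^{\operatorname{ord}_pQ_j(n)}\big)\Big)_{1\le j\le r},\qquad a_t=\prod_{p<t}p^{v_p},\qquad F_t=\sum_{p<t}X_p.$$

The symbols $\mathbb P$ and $\mathbb E$ refer to a Haar-random $n\in\prod_p\mathbb Z_p$. Thus the probability of a congruence condition is its natural density. Each $v_p$ is almost surely finite, and the pairs $(v_p,X_p)$ are independent as $p$ varies.

In this section $C\ge1$ is fixed, implied constants depend only on $g$ and $C$ (note that $r\le g$), and

$$t\ge e^{2gC},\qquad\alpha=C/\log t.$$

**Lemma 1.** *For $p\le t$ we have $\sum_{\nu\ge1}p^{\alpha\nu}\,\mathbb P(v_p\ge\nu)\ll1/p$.*

*Proof.* We first prove Stewart's bound [10]: the solutions of $p^\nu\mid Q(n)$ lie in at most $g$ classes modulo $p^m$, where $m=\lceil\nu/g\rceil$. Otherwise, take solutions $n_0,\dots,n_g$ that are distinct modulo $p^m$ and write

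$$Q(X)=\sum_{i=0}^g\frac{Q(n_i)}{\prod_{l\ne i}(n_i-n_l)}\prod_{l\ne i}(X-n_l).$$

Each denominator has $p$-adic valuation at most $g(m-1)<\nu$. So $p$ divides every coefficient of $Q$. This is impossible, since $Q$ is a product of primitive polynomials.

Hence $\mathbb P(v_p\ge\nu)\le gp^{-m}$. Each $m$ arises from $g$ values of $\nu$, all at most $gm$. The sum is therefore at most $g^2\sum_{m\ge1}(p^{\alpha g-1})^m$, and $p^{\alpha g-1}\le\min(2^{-1/2},e^{gC}/p)$. ∎

**Lemma 2.** *Uniformly for $h\in\mathbb R^r$,*

$$\mathbb E\,a_t^\alpha\ll1\qquad\text{and}\qquad\mathbb E\big[a_t^\alpha\,\mathbf 1_{F_t=h}\big]\ll1/G(t).$$

*Proof.* By Lemma 1, for $p<t$,

$$\eta_p:=\mathbb E\,(p^{\alpha v_p}-1)=(1-p^{-\alpha})\sum_{\nu\ge1}p^{\alpha\nu}\,\mathbb P(v_p\ge\nu)\ll\frac{\alpha\log p}p.$$

So $\sum_{p<t}\eta_p\ll1$, and $\mathbb E\,a_t^\alpha=\prod_{p<t}(1+\eta_p)\ll1$.

For $\theta\in\mathbb R^r$ put $\phi_p(\theta)=\mathbb E[p^{\alpha v_p}e^{i\theta\cdot X_p}]$. For $p\mid\beta D$ we use only $|\phi_p(\theta)|\le1+\eta_p$.

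For $p\nmid\beta D$, the roots of $Q$ modulo $p$ are simple, so $\mathbb P(v_p\ge2)\le g/p^2$. When $v_p\le1$ we have

$$e^{i\theta\cdot X_p}=1+\sum_j\mathbf 1_{p\mid Q_j(n)}\big(e^{i\theta_jf_j(p)}-1\big),$$

and both sides are always bounded. Hence

$$\phi_p(\theta)=1+\sum_j\frac{\rho_j(p)}p\big(e^{i\theta_jf_j(p)}-1\big)+O(\eta_p+p^{-2}).$$

Apply $|1+\zeta|\le1+\operatorname{Re}\zeta+|\zeta|^2/2$, where $\zeta\ll1/p$ is the sum over $j$. Multiplying over all $p<t$ gives

$$\big|\mathbb E[a_t^\alpha e^{i\theta\cdot F_t}]\big|=\prod_{p<t}|\phi_p(\theta)|\ll\prod_{j=1}^r\exp\Big(-{\sum_p}'\,\frac{\rho_j(p)}p\big(1-\cos(\theta_jf_j(p))\big)\Big),\tag{2}$$

where $\sum'$ runs over the primes in the definition of $B_j(t)$.

As $T\to\infty$, the average of $e^{i\theta\cdot(F_t-h)}$ over $\theta\in[-T,T]^r$ tends boundedly to $\mathbf 1_{F_t=h}$. By dominated convergence, it suffices to show that the average over $\theta_j\in[-T,T]$ of the $j$-th factor in (2) has upper limit $\ll(1+B)^{-1/2}$, where $B=B_j(t)$.

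This is clear if $B=0$. Otherwise, by convexity of the exponential, that factor is at most

$${\sum_p}'\,\frac{\rho_j(p)}{pB}\,e^{-B(1-\cos(\theta_jf_j(p)))}.$$

The weights sum to $1$. Since $f_j(p)\ne0$, each exponential is periodic in $\theta_j$, with mean

$$\frac1{2\pi}\int_{-\pi}^\pi e^{-B(1-\cos\xi)}\,d\xi\le\frac1{2\pi}\int_{-\pi}^\pi e^{-2B\xi^2/\pi^2}\,d\xi\ll\frac1{\sqrt{1+B}}.\qquad∎$$

The convexity step is the classical device from Esseen's proof of the Kolmogorov–Rogozin inequality [2]. A version of it is also used in [4].

## 3. From the interval to the model

Since $x\ge c_0$, we may assume that $x$ is large. Let $I$ be the set of integers $n\in(x,x+y]$ with $Q(n)\ne0$. Put $w=x^{\varepsilon/4}$, so that $y\ge w^4$.

Let $\tau=\tau(n)$ be the least prime $q<w$ with $a_qq^{v_q}>w$, and put $\tau=w$ if there is none. Thus

$$\tau=w\iff a_w\le w,\qquad\qquad\tau=q\iff a_q\le w<a_qq^{v_q}\quad(q<w).$$

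Up to this stopping point, the model dominates the interval.

**Lemma 3.** *Let $t$ be either $w$ or a prime less than $w$, and let $h\in\mathbb R^r$. Then*

$$\#\{n\in I:\ \tau=t,\ F_t=h\}\ll_g y\,\mathbb P(\tau=t,\ F_t=h).$$

*Proof.* Split both sides according to the value $a\le w$ of $a_t$. If $t=w$, put $d=1$. Otherwise let $d$ be the least power of the prime $t$ with $ad>w$. In both cases $ad\le w^2$, so $m:=a^2d\le w^3$.

The event $\{\tau=t,\ a_t=a,\ F_t=h\}$ is the conjunction of:

- (i) $d\mid Q(n)$, $\ v_p=\operatorname{ord}_pa$ for all $p\mid a$, and $\sum_{p\mid a}X_p=h$;
- (ii) $p\nmid Q(n)$ for all $p<t$ with $p\nmid a$.

Condition (i) depends only on $n$ modulo $m$, because $p^{1+\operatorname{ord}_pa}\mid a^2$ for $p\mid a$. The primes in (ii) do not divide $m$.

Fix a class $b\bmod m$ satisfying (i), and write $n=b+m\ell$. Then $\ell$ lies in an interval of length $y/m\ge w\ge t$. For each prime $p$ in (ii), exactly $\rho_0(p)\le g$ classes of $\ell$ modulo $p$ are forbidden. By the sieve, the class $b$ contributes

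$$\ll_g\frac ym\prod_{p<t,\ p\nmid a}\Big(1-\frac{\rho_0(p)}p\Big)=y\,\mathbb P\big(n\equiv b\bmod m\text{ and (ii) holds}\big).$$

Sum over $b$ and $a$. ∎

## 4. Proof of Theorem 1

We have $G(x)\ll(\log_2x)^{r/2}$, so the at most $g$ zeros of $Q$ are negligible. Fix $k$, and let $N_t$ be the number of $n\in I$ counted by $N(k)$ with $\tau=t$. Put

$$\gamma=g+1+\frac1\delta,\qquad V=\mathfrak V^{2r\gamma},\qquad C=\frac4\varepsilon(\log V+r+1),\qquad s=x^{2/\log_3x}.$$

As $x$ is large, $e^{2gC}\le s\le w$. For $t\in[s,w]$ write $u=\log x/\log t$ and $\alpha=C/\log t$. Then

$$w^{-\alpha}=V^{-u}e^{-(r+1)u},\qquad G(x)\ll u^{r/2}G(t).\tag{3}$$

The first relation is the choice of $C$. The second holds because

$$B_j(x)-B_j(t)\le\frac g{\log t}\sum_{p<x}\frac{\log p}p\ll u.$$

For $n\in I$ we have $|Q_j(n)|\le|Q(n)|\le(g+1)\|Q\|(2x)^g\le x^\gamma$. So if $n$ is counted by $N_t$, then $k-F_t=(f_j(b_j))_j$ for some positive integers $b_j\le x^\gamma$ with $P^-(b_j)\ge t$. Apply $(*)$ with $(\sqrt t,\,2\gamma u)$ in place of $(t,u)$. It leaves at most $V^u$ possible values of $F_t$. Lemma 3 therefore gives

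$$N_t\ll yV^u\sup_h\mathbb P(\tau=t,\ F_t=h)\qquad(s\le t\le w).\tag{4}$$

This is our only use of $(*)$.

**The case $\tau=w$.** Here $u=4/\varepsilon$ is bounded and $a_w^\alpha\ge1$. So (4), Lemma 2 and (3) give $N_w\ll y/G(w)\ll y/G(x)$.

**The case $\tau=q\in[s,w)$.** We have

$$\mathbf 1_{\tau=q}\le w^{-\alpha}\,a_q^\alpha\cdot q^{\alpha v_q}\mathbf 1_{v_q\ge1}.$$

The factor $q^{\alpha v_q}\mathbf 1_{v_q\ge1}$ is independent of $(a_q,F_q)$, and its expectation is $\ll1/q$ by Lemma 1. So (4), Lemma 2 and (3) give

$$N_q\ll\frac{yV^uw^{-\alpha}}{q\,G(q)}\ll\frac y{G(x)}\cdot\frac{u^{r/2}e^{-(r+1)u}}q\le\frac y{G(x)}\cdot\frac1{qu}=\frac y{G(x)}\cdot\frac{\log q}{q\log x}.$$

The sum over $q<w$ is $\ll y/G(x)$.

**The case $\tau<s$.** This means that $a_s>w$. Sum Lemma 3 over all $h$ and all primes $t<s$. Then use Lemma 2 and (3) at $t=s$, where $u=\frac12\log_3x$. We get

$$\sum_{q<s}N_q\ll y\,\mathbb P(a_s>w)\le y\,w^{-\alpha}\,\mathbb E\,a_s^\alpha\ll\frac y{(\log_2x)^{(r+1)/2}}\ll\frac y{G(x)}.$$

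Adding the three cases gives $N(k)\ll y/G(x)$. This proves Theorem 1, and with it Theorem A. ∎

## 5. The hypothesis $(*)$ cannot be deleted

**Proposition 2.** *Let $r=1$ and let $y$ be a large integer. Take either $Q=X$ and $x=y^2$, or $Q=X^2+1$ and $x=y$. There is an additive function $f_1$, depending on $y$, with*

$$N(0)\ge\big(\tfrac12-o(1)\big)y\qquad\text{and}\qquad E_1\ge\log_2y-O(1).$$

For these two polynomials $H$, $M$ and $M'$ are finite constants. Since Theorem A is uniform in $f_1$, it is false without $(*)$.

*Proof.* We use Chebyshev's argument for large prime factors. In both cases $\rho_0(p^\nu)\le2$, and $y^2\le Q(n)\le5y^2$ for $x<n\le x+y$. Mertens' theorem (modulo $4$ in the second case) gives

$$\sum_{p\le4y}\frac{\rho_0(p)\log p}p=\log y+O(1),\qquad\sum_{p\le y}\frac{\rho_0(p)}p=\log_2y+O(1).$$

The sum $\sum_{x<n\le x+y}\log Q(n)$ is at least $2y\log y$. The primes $p\le4y$ contribute at most

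$$\sum_{p\le4y}\ \sum_{\substack{\nu\ge1\\ p^\nu\le5y^2}}\rho_0(p^\nu)\Big(\frac y{p^\nu}+1\Big)\log p=y\log y+O(y).$$

Each term $\log Q(n)$ is at most $\log(5y^2)$. So for at least $(\frac12-o(1))y$ values of $n$ we can choose a prime $p_n>4y$ dividing $Q(n)$. This prime divides no other value $Q(n')$ with $n'$ in the interval, because $Q(n)-Q(n')$ equals $n-n'$ or $(n-n')(n+n')$.

For each such $n$ and all $\nu\ge1$, set $f_1(p_n^\nu)=1-\omega(Q(n))$. Set $f_1=1$ on all other prime powers. Then $f_1(Q(n))=0$ for each such $n$, while $f_1(p)=1$ for every $p\le y$. ∎

These examples do not decide whether $(*)$ can be dropped when $r\ge2$, all the $Q_j$ are fixed linear polynomials, and $y=x$.
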